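# A short proof that a normal semigroup ring has finitely many divisor classes with a bounded number of generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruns and Gubeladze proved that, for each $m$, a normal affine semigroup ring has only finitely many divisor classes whose ideals can be generated by $m$ elements. We prove this with one degree estimate and the pigeonhole principle. A separate short argument gives their extension to redundant systems of inequalities, with an explicit linear bound.

## 1. The theorem and earlier proofs

Let $K$ be a field, and write $\mu(I)$ for the minimal number of generators of a module $I$. A semigroup is *positive* if $0$ is its only invertible element.

**Theorem 1** (Bruns–Gubeladze [BG1, Theorem 5.1]). *Let $S$ be a positive normal affine semigroup, let $R=K[S]$, and let $m\ge 0$ be an integer. Only finitely many classes in $\operatorname{Cl}(R)$ contain a divisorial ideal $I$ with $\mu(I)\le m$.*

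There are two proofs in [BG1]; see also the survey [BG2, §4].

* The first studies the polyhedron of $I$. It shows that the class is torsion exactly when the polyhedron has a single vertex, and that otherwise the compact edges form a connected complex determining $I$. A Euclidean covering argument bounds the edge lengths in terms of $\mu(I)$ (Lemma 5.4). Finally, the denominators of the vertices are bounded and the complexes are counted up to translation.
* The second determines the growth of $\mu$ along arithmetic progressions in $\operatorname{Cl}(R)$ (Theorem 5.5). It then applies a general theorem on multigraded Hilbert functions (Theorem 7.3).

Theorem 1 implies that $R$ has finitely many Cohen–Macaulay divisor classes. Later papers such as [P, HN] quote this consequence from [BG1]. Dao and Kurano [DK] prove, for a much wider class of rings, that maximal Cohen–Macaulay modules of a given rank fall into finitely many numerical equivalence classes. Their theorem does not treat arbitrary ideals with $\mu(I)\le m$. I know of no earlier proof of Theorem 1 other than the two above.

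**What is new.** The proof in Section 3 moves a monomial of least degree to the origin and finds many different generators by walking along a single ray. It needs no vertices, edges, connectivity, metric estimates or Hilbert functions, and it does not distinguish torsion from non-torsion classes. Its only ring-theoretic input beyond the definitions is the standard monomial description of divisor classes, from which both earlier proofs also start.

Section 4 is independent of Section 3. It proves the generalization [BG1, Theorem 6.2] in the form of an explicit inequality that is attained in examples. The other results of [BG1], on depth and Hilbert functions, are neither used nor reproved.

## 2. Notation

Identify the group generated by $S$ with $\mathbb Z^r$. Then
$$S=\{x\in\mathbb Z^r:\ \sigma_i(x)\ge0,\ i=1,\dots,s\},$$
where the $\sigma_i$ are the primitive integral linear forms defining the facets of the cone of $S$. Put
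$$\deg=\sigma_1+\dots+\sigma_s .$$
Since $S$ is positive, $\deg$ is positive on $S\setminus\{0\}$. For $a\in\mathbb Z^s$ let
$$T(a)=\{x\in\mathbb Z^r:\ \sigma_i(x)\ge a_i,\ i=1,\dots,s\},$$
and let $I(a)\subset K[\mathbb Z^r]$ be the $K$-span of the corresponding monomials. We recall two standard facts.

**(A)** *Every divisor class is represented by some $I(a)$* ([Ch]; see also [BG3, Theorem 4.54]). For $x\in\mathbb Z^r$ we have $T(a)-x=T(a-\sigma(x))$, where $\sigma=(\sigma_1,\dots,\sigma_s)$. Such a translation multiplies $I(a)$ by a monomial, so it does not change the isomorphism class.

**(B)** *Let $T=T(a)$ and $G=T\setminus\bigl(T+(S\setminus\{0\})\bigr)$. Then $T=G+S$ and $|G|=\mu(I(a))$.*

Indeed, $\deg$ is bounded below on $T$, so $T=G+S$ by induction on the degree. Thus the monomials in $G$ generate $I(a)$. No smaller set does, since they form a $K$-basis of $I(a)/\mathfrak mI(a)$. Here $\mathfrak m$ is the maximal ideal spanned by the monomials in $S\setminus\{0\}$.

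## 3. Proof of Theorem 1

For each $i$ choose $t_i\in\mathbb Z^r$ with
$$\sigma_i(t_i)=-1,\qquad \sigma_j(t_i)\ge0\quad (j\ne i).$$
To find one, take any lattice vector with $\sigma_i=-1$ and add a large multiple of a lattice point in the relative interior of the $i$-th facet. Fix an integer $q\ge2$ with $q>1+\deg t_i$ for all $i$. These choices depend only on $S$.

Suppose $\mu(I(a))\le m$, and let $T$ and $G$ be as in (B). After a translation, $0$ is an element of least degree in $T$. Then $a_j\le0$ for all $j$, and $\deg\ge0$ on $T$.

Fix $i$, and let $k$ be an integer with $1\le k\le -a_i$. Then $kt_i\in T$, so $kt_i=g+z$ with $g\in G$ and $z\in S$. As $\deg g\ge0$,
$$0\le\sigma_i(z)\le\deg z\le k\deg t_i .$$
Since $-\sigma_i(g)=k+\sigma_i(z)$, it follows that
$$k\le-\sigma_i(g)<qk .$$
If $-a_i\ge q^m$, we can take $k=1,q,\dots,q^m$. The intervals $[k,qk)$ are then disjoint, so we obtain $m+1$ different elements of $G$, a contradiction.

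Hence $-q^m<a_i\le0$ for all $i$, and there are at most $q^{ms}$ classes with $\mu\le m$. ∎

The vectors $t_i$ are known as Demazure roots [De]. Similar vectors appear, for another purpose, in the proof of [BG1, Proposition 2.4].

The following two consequences are deduced as in [BG1].

**Corollary.** *Only finitely many divisor classes of $R$ are Cohen–Macaulay.*

*Proof.* Fix an ideal $\mathfrak q$ of $R_{\mathfrak m}$ generated by a system of parameters. A maximal Cohen–Macaulay $R_{\mathfrak m}$-module $M$ of rank one satisfies $\ell(M/\mathfrak qM)=e(\mathfrak q,R_{\mathfrak m})$ [BH, 4.7.11]. So a Cohen–Macaulay ideal $I=I(a)$ has
$$\mu(I)=\dim_K I/\mathfrak mI\le \ell(I_{\mathfrak m}/\mathfrak qI_{\mathfrak m})=e(\mathfrak q,R_{\mathfrak m}).$$
Now apply Theorem 1. ∎

**Remark.** Theorem 1 also holds without positivity. A normal affine semigroup splits as $\mathbb Z^p\oplus S'$ with $S'$ positive, so $R$ is a Laurent polynomial ring over $R'=K[S']$. Every divisor class of $R$ is represented by $I'\otimes_{R'}R$ for a divisorial ideal $I'$ of $R'$. Setting the Laurent variables equal to $1$ shows that $\mu_{R'}(I')\le\mu_R(I'\otimes_{R'}R)$.

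## 4. Redundant systems and a linear bound

Now let $\xi=(\xi_1,\dots,\xi_n):\mathbb Z^r\to\mathbb Z^n$ be any injective linear map, with $r\ge1$. For $a\in\mathbb Z^n$ put
$$T(a)=\{x\in\mathbb Z^r:\ \xi_i(x)\ge a_i\text{ for all } i\},\qquad S=T(0).$$
Let $I(a)$ be the $K[S]$-module spanned by $T(a)$. Injectivity of $\xi$ says exactly that $S$ is positive. When $S$ generates $\mathbb Z^r$, the $I(a)$ are the *$\xi$-convex ideals* of [BG1, §6], which need not be divisorial. Translations still give isomorphic modules, and (B) holds with the same proof, using $\deg=\sum_i\xi_i$.

Call a nonzero $x\in\mathbb Z^r$ a *Graver vector* if it cannot be written as
$$x=y+z,\qquad y,z\in\mathbb Z^r\setminus\{0\},\qquad \xi_j(y)\,\xi_j(z)\ge0\ \text{ for all } j. \tag{1}$$
There are finitely many Graver vectors [Gr]. Indeed, for those with $\xi(x)$ in a fixed closed orthant, the vectors $(|\xi_1(x)|,\dots,|\xi_n(x)|)$ are pairwise incomparable in $\mathbb N^n$, and Dickson's lemma says that such a set is finite. Let $\gamma$ be the largest value of $|\xi_j(x)|$ over all $j$ and all Graver vectors $x$.

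Write $x\prec y$ if $\xi(x)$ is lexicographically smaller than $\xi(y)$. This is a translation-invariant total order on $\mathbb Z^r$. It well-orders each $T(a)$, and $0\prec z$ for all $z\in S\setminus\{0\}$.

**Theorem 2.** *Suppose $T=T(a)$ is nonempty. Let $u$ be its $\prec$-least element and let $b_i=\min_{x\in T}\xi_i(x)$. Then for every $i$,*
$$0\le \xi_i(u)-b_i\le\gamma\,\bigl(\mu(I(a))-1\bigr). \tag{2}$$
*Consequently, for $m\ge1$, the nonzero modules $I(a)$ with $\mu(I(a))\le m$ fall into at most $(\gamma(m-1)+1)^n$ isomorphism classes.*

*Proof.* Fix $i$ and put $u_0=u$. As long as $\xi_i(u_k)>b_i$, let $u_{k+1}$ be the least element of $\{x\in T:\xi_i(x)<\xi_i(u_k)\}$. The sequence ends at some $u_N$ with $\xi_i(u_N)=b_i$. By construction,
$$u_k\text{ is the least element of }\{x\in T:\ \xi_i(x)\le\xi_i(u_k)\}. \tag{3}$$

Subtracting a nonzero element of $S$ lowers a vector in the order $\prec$ and does not increase $\xi_i$. So (3) gives $u_k\in G$, and therefore $N+1\le\mu(I(a))$. To prove (2), it now suffices to show that each step $u_{k+1}-u_k$ is a Graver vector.

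Suppose instead that $u_{k+1}-u_k=y+z$ as in (1). For every $j$, the values of $\xi_j$ at $u_k+y$ and at $u_k+z$ lie between its values at $u_k$ and $u_{k+1}$. Hence both points belong to the set in (3), and so $y\succ0$ and $z\succ0$. Since $\xi_i(y+z)<0$, we may assume $\xi_i(y)<0$. Then
$$u_k+y\in T,\qquad \xi_i(u_k+y)<\xi_i(u_k),\qquad u_k+y=u_{k+1}-z\prec u_{k+1}.$$
This contradicts the choice of $u_{k+1}$ and proves (2).

Finally, $T=T(b)$, so $T-u=T(b-\xi(u))$. If $\mu(I(a))\le m$, then by (2) every entry of $b-\xi(u)$ lies in $[-\gamma(m-1),0]$. This gives the stated count. ∎

Splitting a difference of optimal solutions into sign-compatible parts is a standard device in integer programming; see [Gr, CGST]. A linear lower bound for $\mu$ in terms of edge lengths, with an unspecified constant, is [BG1, Lemma 5.4]. The constant in (2) is explicit, and equality can occur for every value of $\mu$.

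**Example.** Take the lattice $\{v\in\mathbb Z^4:v_1+v_2=v_3+v_4\}$ with $\xi_j(v)=v_j$, so that $K[S]=K[X_1Y_1,X_1Y_2,X_2Y_1,X_2Y_2]$. The Graver vectors have two nonzero entries, each $\pm1$, so $\gamma=1$. For $a=(-k,0,0,0)$ with $k\ge0$,
$$G=\{(-j,j,0,0):0\le j\le k\},\qquad u=(-k,k,0,0),\qquad b_2=0 .$$
Thus $\mu(I(a))=k+1$, and the upper bound in (2) is attained for $i=2$.
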